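\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Cat}{\mathsf{Cat}_{(\infty,n)}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Spaces}{\mathcal{S}\mathsf{paces}}
\newcommand{\cBun}{\mathsf{c}\mathcal{B}\mathsf{un}}
\newcommand{\cMfd}{\mathsf{c}\mathcal{M}\mathsf{fd}_n^{\mathsf{vfr}}}
\newcommand{\cDisk}{\mathsf{c}\mathcal{D}\mathsf{isk}_n^{\mathsf{vfr}}}
\newcommand{\exit}{\mathsf{Exit}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Tf}{\mathsf{T}^{\mathsf{fib}}}
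\newcommand{\std}{\mathsf{std}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Th}{\boldsymbol{\Theta}_n}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\DD{\mathbb D}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\sC{\mathsf C}

\begin{document}

\title{Factorization homology of higher categories: full faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayala, Francis, and Rozenblyum defined factorization homology as a functor from $(\infty,n)$-categories to invariants of vari-framed $n$-manifolds, fully faithful for $n<3$. We treat all $n$. This functor always has a left inverse, so a higher category can be recovered from its factorization homology. It is not fully faithful for any $n\geq 3$; the obstruction is the generator of $\pi_n(S^{n-1})$. The $\infty$-category of vari-framed $n$-manifolds has a universal quotient, which leaves closed framed manifolds unchanged, over which factorization homology is fully faithful for every $n$.
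\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines in which dimensions the factorization homology of higher categories is fully faithful, and corrects it in the remaining ones.

\smallskip

Factorization homology began as a way to integrate an algebra over a curve or a manifold \cite{bd,HA}. In \cite{AFR}, Ayala, Francis, and Rozenblyum extended the coefficients from $\cE_n$-algebras to arbitrary $(\infty,n)$-categories. Their construction rests on two functors,
\[
\Th^{\op}\xrightarrow{\ \re{-}\ }\cDisk\hookrightarrow\cMfd~.
\]
The first, \emph{cellular realization}, sends an object of Joyal's category to its pasting diagram, regarded as a vari-framed stratified space. An $(\infty,n)$-category is a presheaf on $\Th$ satisfying Segal and univalence conditions \cite{rezk}. Right Kan extension along the first functor and left Kan extension along the second give
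\[
\int\colon\Cat\longrightarrow\Fun(\cMfd,\Spaces)~.
\]
This functor was first asserted to be fully faithful for all $n$. An erratum \cite[\S6]{AFR} then found nontrivial automorphisms of the vari-framed $3$-disk, so cellular realization is not fully faithful for $n\geq3$. The main theorem of \cite{AFR} now claims full faithfulness of $\int$ only for $n<3$.

\begin{question}
Is $\int$ fully faithful for $n\geq3$? If not, does it still determine its coefficients, and is there a fully faithful correction of it?
\end{question}

The erratum does not settle even the first part. By adjunction, $\int$ is fully faithful exactly when each counit
\[
\Bigl(T\mapsto\int_{\re T}\cC\Bigr)\longrightarrow\cC
\]
becomes an equivalence \emph{after} the Segal and univalence conditions are imposed on its source. That localization could erase the effect of the extra morphisms between pasting diagrams. We study these morphisms in three steps.

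\smallskip

{\bf First step}: A vari-framing orients every cell, and each morphism between pasting diagrams induces a cellular chain map with non-negative entries. By a theorem of Steiner, such chain maps are exactly the morphisms of $\Th$. Hence the full $\infty$-subcategory $\cP\subset\cDisk$ of pasting diagrams retracts onto $\Th^{\op}$. The retraction is unique.

\smallskip

{\bf Second step}: A morphism $\DD^1\to\DD^n$ determines a hypersurface in $\DD^n$, and its vari-framing trivializes the Gauss map of that hypersurface. We twist the trivialization by a generator of $\pi_n(S^{n-1})$, a group which is nonzero exactly when $n\geq3$. The twist is nontrivial, is multiplicative under composition of $1$-morphisms, and commutes with $2$-morphisms. These properties make it survive localization.

\smallskip

{\bf Third step}: We push $\cMfd$ out along the retraction and repeat the two Kan extensions there.

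\smallskip

Here are the results.

\begin{theorem}\label{A}
For every $n$, the functor $\int\colon\Cat\to\Fun(\cMfd,\Spaces)$ has a left inverse. It is fully faithful if and only if $n<3$. For each $n\geq3$ there are $(\infty,n)$-categories $\cC,\cC'$ and a natural transformation $\int\cC\to\int\cC'$ that is not homotopic to one induced by a functor $\cC\to\cC'$.
\end{theorem}

Full faithfulness for $n<3$ is the theorem of \cite{AFR}, which we quote.

\begin{theorem}\label{B}
For every $n$ there is an initial functor $q\colon\cMfd\to\ov{\cM}$ among those whose composite with cellular realization is fully faithful.
\begin{enumerate}
\item The functor $q$ is essentially surjective, and is an equivalence for $n<3$. It is fully faithful on objects with no $0$-dimensional strata, in particular on closed framed manifolds of positive dimension.
\item The two Kan extensions, carried out in $\ov\cM$, define a fully faithful functor
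\[
\ov{\textstyle\int}\colon\Cat\hookrightarrow\Fun(\ov\cM,\Spaces)~,
\qquad\text{with}\quad\ov{\textstyle\int}_{\re T}\,\cC\simeq\cC(T)~.
\]
There is a natural transformation $q^*\ov\int\to\int$, which is an equivalence for $n<3$.
\end{enumerate}
\end{theorem}

The last result shows that the morphisms between pasting diagrams must be changed, and not merely the functor.

\begin{theorem}\label{C}
Let $n\geq3$, and let $F\colon\Cat\to\Fun(\cP,\Spaces)$ be a functor with $F(\cC)\re T\simeq\cC(T)$ naturally in $\cC$ and $T$. Then $F$ is not fully faithful. Hence no functor to $\Fun(\cMfd,\Spaces)$ obtained from $F$ by left or right Kan extensions along $\cP\subset\cDisk\subset\cMfd$ is fully faithful.
\end{theorem}

Theorem~\ref{C} says nothing about functors that are not obtained from pasting diagrams in this way. We also do not compute $\ov\int$ on closed manifolds, or claim that it agrees there with $\int$ when $n\geq3$.

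\subsection*{Linear overview}
{\bf Section 1} states the facts about stratified spaces that we take from the literature. {\bf Section 2} constructs the retraction. {\bf Section 3} constructs two kinds of exotic morphisms: the twist above, and a morphism built from an embedded torus. {\bf Section 4} deduces the three theorems. {\bf Section 5} is an appendix with two known facts of $\infty$-category theory.

\subsection*{Comparison with other works}
The closest earlier result is the erratum \cite[\S6]{AFR}, and the idea of producing extra morphisms from loops of vari-framings comes from there. It exhibits no transformation between factorization homologies, and it gives no positive statement about faithfulness for $n\geq3$. The assertion that higher categories are characterized by their factorization homology appears in \cite[Remark~1.30]{AFMR}, where it rests on the statement corrected by the erratum. Theorem~\ref{A} proves that they are determined by it.

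The description of $\Th$ by chain complexes is due to Steiner \cite{steiner}. The comparison of normals with secants in Lemma~\ref{nontrivial} is a form of Hopf's classical argument \cite{hopf}. Viewing cells of a higher category as transverse preimages of strata is in the spirit of Woolf \cite{woolf}. The facts on pushouts are due to Martini--Wolf \cite{MW} and Haine--Ramzi--Steinebrunner \cite{HRS}.

\section{Recollections of vari-framed manifolds}

We abbreviate $\cM=\cMfd$ and $\cD=\cDisk$. This section lists what we use from \cite{AFT,striat,AFR}. All of it is unaffected by the erratum.

\subsection{Constructible bundles}
The $\infty$-category $\cBun$ classifies proper constructible bundles of conically smooth stratified spaces. A morphism $f\colon M\to N$ is such a bundle $X\to[0,1]$ with special fiber $M$ over $0$ and generic fiber $N$. Write $|x|$ for the dimension of the stratum of $x$ in its fiber. Exit paths in $X$ define a bimodule
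\[
B_f\colon\exit(M)^{\op}\times\exit(N)\longrightarrow\Spaces~,\qquad B_f(x,y)=\exit(X)(x,y)~.
\]
\begin{itemize}
\item[(B1)] The function $|x|$ does not decrease along exit paths in a constructible bundle \cite[\S2.1]{AFR}.
\item[(B2)] Composition is given by the coend $B_{gf}\simeq B_f\otimes_{\exit(N)}B_g$. This is the exponentiability of \cite[\S5.3]{AFR}.
\item[(B3)] A proper constructible bundle $\pi\colon N\to M$ has a reversed cylinder $f\colon M\to N$, with $B_f(x,y)=\exit(M)(x,\pi y)$. It is called \emph{closed} if $\pi$ is injective. A refinement $\rho\colon M\to N$ gives a morphism with $B_\rho(x,y)=\exit(N)(\rho x,y)$, and $\exit(\rho)$ is a localization \cite[\S\S1.4, 5.3]{AFR}.
\item[(B4)] Let $\RR^{|x|}\times\Cone(Z)$ be a neighborhood of $x\in M$ in $X$. The space of exit paths from $x$ into a stratum of $X$ is the part of $Z$ in that stratum \cite[\S1.2]{AFR}. So if $y$ is a contractible stratum of $N$, then $B_f(x,y)$ is the part of $Z$ in $y\times(0,1]$, a manifold of dimension $|y|-|x|$.
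\item[(B5)] Let $A\subset M$ be a closed union of strata containing every $x$ with $B_f(x,-)\neq\emptyset$. Then $f$ factors through the closed morphism $M\to A$, by the closed--active factorization. A cover by closed unions of strata gives a limit diagram. Both statements hold with or without vari-framings \cite[\S\S1.4, 2.4, 3.4]{AFR}.
\end{itemize}

\subsection{Vari-framings}
The fiberwise tangent bundle $\Tf$ is a functor from $\exit(X)$ to vector spaces and injections. It sends a point to the tangent space of its stratum in its fiber, and an exit path to the dual of the derivative of the link projection \cite[\S2.1.4]{AFR}. A fiberwise vari-framing is an equivalence of $\Tf$ with the functor $x\mapsto\RR^{|x|}$ that sends exit paths to standard inclusions. The $\infty$-category $\cM$ classifies proper constructible bundles of fiber dimension at most $n$ with a fiberwise vari-framing \cite[\S2.4]{AFR}.

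Let $M,N\in\cM$, and let $f\colon M\to N$ be a morphism of $\cBun$. Let $V(x,y)$ be the Stiefel manifold $V_{|x|}(\RR^{|y|})$ of injections $\RR^{|x|}\to\RR^{|y|}$. Read in the vari-framings of $M$ and $N$, the functor $\Tf$ gives a map of bimodules $G_f\colon B_f\to V$, the \emph{Gauss map}. The standard inclusions give a second map $\std\colon B_f\to V$. A functor out of $\exit(X)$ amounts to a functor on each end and a map of bimodules, so we have the following.

\begin{observation}\label{gauss}
The fiber of $\cM(M,N)\to\cBun(M,N)$ over $f$ is the space of paths from $G_f$ to $\std$ in $\Map(B_f,V)$. Composition is induced by (B2) and composition of injections.
\end{observation}

\begin{example}[Walls]\label{walls}
Suppose $N$ is stratified by finitely many points and their complement, a smooth $n$-manifold $U$. Let $h\colon\DD^1\to N$ be a morphism of $\cBun$, and let $x$ be the midpoint of $\DD^1$. The link of $x$ in the total space is a closed smooth $(n-1)$-manifold $F$. The link system of \cite[\S6]{striat}, recalled in \cite[\S3.5]{AFR}, embeds $F$ in $U$ as a cooriented hypersurface, the \emph{wall} of $h$. It does so in families over a smooth manifold. The space of exit paths from $x$ into $U$ is $F$, and on it $\Tf$ is the positive normal field.
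\end{example}

\subsection{Pasting diagrams}
We take $\Th$ skeletal, so its only isomorphisms are identities. A \emph{$k$-morphism} of $T\in\Th$ is a map $c_k\to T$ from the $k$-cell, and a \emph{cell} of $T$ is an inert one. The following facts are from \cite[\S\S2.2, 3.3--3.8]{AFR}.

The pasting diagram $\re T$ is a regular cell complex whose cells are those of $T$, and $\exit\re T$ is its poset of cells. Inert morphisms are realized by closed morphisms, and Segal covers by closed covers. The object $\re{c_k}$ is the hemispherical disk $\DD^k$, the $k$-fold image of $\DD^0$ under the framed suspension functor. The degeneracy $c_m\to c_k$ is realized by the reversed cylinder of the projection $\DD^m\to\DD^k$. The object $\DD^0$ is initial.

Let $\cP\subset\cD$ be the full $\infty$-subcategory of pasting diagrams, and write $j\colon\Th^{\op}\to\cP$ for cellular realization. Morphisms in the image of $j$ are called \emph{standard}. For $T\in\Th$ define a presheaf
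\[
\wh T(S)=\cP(\re T,\re S)~.
\]
It is Segal by (B5), it receives a natural map from $T$, and $\wh c_0$ is terminal. We do not use the assertion of \cite[\S4.2]{AFR} that it is univalent.

\begin{observation}\label{adjoint}
Kan extensions along fully faithful functors are fully faithful, so
\[
\Map\Bigl(\int\cC,\int\cC'\Bigr)\simeq\Map(j_*\cC,j_*\cC')\simeq\Map(j^*j_*\cC,\cC')~.
\]
Here $j^*j_*\cC(T)=\Map(\wh T,\cC)$. The transformations induced by functors are the maps that factor through the counit $\varepsilon\colon j^*j_*\cC\to\cC$, which is restriction along $T\to\wh T$.
\end{observation}

\section{Cellular chains}

Here we construct the retraction $\cP\to\Th^{\op}$ and show that it is unique.

\subsection{Positivity}

\begin{construction}\label{cochains}
Let $p\colon X\to K$ be a proper constructible bundle, and let $X^{(k)}$ be the locus $|x|=k$. By (B1), the loci $|x|\leq k$ are closed. So the sheaves $R^k(p|_{X^{(k)}})_!\ZZ$, with the connecting maps, form a cochain complex. They commute with base change. They are locally constant on each stratum of $K$, since $p$ is a stratified fiber bundle there.

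For $K=\ast$ we get a complex $\sC^k(M)=H^k_c(M^{(k)};\ZZ)$. For a morphism $f\colon M\to N$, passing from the special stalk to the generic one gives a cochain map $f_*\colon\sC^*(M)\to\sC^*(N)$. The cases $K=\Delta^1\times\RR$ and $K=\Delta^2$ show that $f_*$ is homotopy invariant and respects composition. Thus $\sC^*$ is a functor from $\cBun$ to the ordinary category of cochain complexes. Since $X^{(0)}\to K$ is proper, $f_*$ preserves the constant function $1\in\sC^0$.
\end{construction}

For a pasting diagram, $\sC^*$ is the cellular cochain complex. The cells, oriented by the vari-framing, give it a basis.

\begin{lemma}\label{positive}
Let $f\colon M\to N$ be a morphism of $\cP$, and let $x\subset M$ and $y\subset N$ be $k$-cells. Then $B_f(x,y)$ is a finite set, and its cardinality is the coefficient of $y$ in $f_*x$.
\end{lemma}

\begin{proof}
Let $X\to[0,1]$ represent $f$, and choose a neighborhood $\RR^k\times\Cone(Z)$ of a point of $x$. A $d$-dimensional stratum of $Z$ accounts for points of fiberwise dimension $k+d+1$ if it lies over $0$, and $k+d$ otherwise. So the neighborhood meets $X^{(k)}$ in $\RR^k\times\Cone(Z')$ for a finite set $Z'$. By (B4), $Z'=\coprod_{|y|=k}B_f(x,y)$.

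Pull back the orientation class of $(\RR^k,\RR^k\smallsetminus0)$ along the projection to $\RR^k$. The result is supported on $\{0\}\times\Cone(Z')$, which is proper over a small interval $[0,\delta)$. It therefore gives a local section of the sheaf of Construction~\ref{cochains}, whose germ at $0$ is the basis element $x$.

The fiber over a small $t>0$ meets each branch $\RR^k\times(0,1)$ in a cross-section. So each point of $B_f(x,y)$ contributes $\pm y$ to $f_*x$. The sign compares the orientations of $x$ and $y$ through the derivative of the link projection, that is, through $\Tf$. It is $+$ because $f$ is vari-framed.
\end{proof}

\subsection{The retraction}
For $T\in\Th$, let $\lambda T$ be the chain complex with basis the cells of $T$, differential $\partial e=t(e)-s(e)$ (target minus source), and augmentation equal to $1$ on vertices.

\begin{theorem}[{Steiner \cite[Proposition~3.3, Theorems~3.4 and~5.6]{steiner}}]\label{steiner}
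Morphisms $S\to T$ in $\Th$ correspond bijectively, and compatibly with composition, to augmentation-preserving chain maps $\lambda S\to\lambda T$ with non-negative matrix entries. Inert morphisms give the evident inclusions of bases.
\end{theorem}

Two $k$-morphisms are \emph{parallel} if they have the same source and target. Any two objects count as parallel.

\begin{lemma}\label{parallel}
If $u\neq v$ are parallel $k$-morphisms of $T$, then $\dim T>k$, and some morphism $T\to c_{k+1}$ sends $u$ and $v$ to distinct $k$-morphisms.
\end{lemma}

\begin{proof}
Write $T=[p](T_1,\dots,T_p)$. For $k=0$, use a monotone map $[p]\to[1]$ separating $u$ and $v$. For $k>0$, both run from an object $i$ to an object $i'$, and they are tuples of parallel $(k-1)$-morphisms $u_a,v_a$ of $T_a$ for $i<a\leq i'$. Choose $a$ with $u_a\neq v_a$. By induction, $\dim T_a>k-1$ and some map $T_a\to c_k$ separates them. Now use $T\to[1](T_a)\to[1](c_k)=c_{k+1}$.
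\end{proof}

\begin{theorem}\label{retraction}
There is exactly one functor $r\colon\cP\to\Th^{\op}$ with $rj=\id$.
\end{theorem}

For $f\colon\re T\to\re S$ we regard $r(f)$ as a morphism $S\to T$ of $\Th$.

\begin{proof}
\emph{Existence.} Let $\sC_*$ be the dual of $\sC^*$. By Lemma~\ref{positive}, a morphism $\re T\to\re S$ gives an augmentation-preserving chain map $\sC_*\re S\to\sC_*\re T$ with non-negative entries. Inert morphisms give the inclusions of bases.

The top cell $e$ of $\DD^k$ has $\partial e=a\,t(e)+b\,s(e)$ with $a,b\in\{\pm1\}$. The degeneracy $c_k\to c_{k-1}$ is a retraction of both inert inclusions. Its chain map thus sends $s(e)$ and $t(e)$ to the same basis element, and it kills $e$. Hence $a=-b$. Multiply the degree-$k$ differential of every $\sC_*\re T$ by this sign $a$, which depends only on $k$. Each cell of $T$ is the image of a top cell under an inert morphism, so now $\sC_*\re T=\lambda T$. Theorem~\ref{steiner} gives a functor $r$ such that $\Phi=rj$ fixes all objects and inert morphisms.

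A morphism of $\Th$ is determined by its restrictions to cells. It is therefore enough to show that $\Phi$ fixes each $u\colon c_k\to T$, which we do by induction on $k$. Factor $u$ as an active morphism $u'\colon c_k\to T'$ followed by an inert one. Then $\dim T'\leq k$. By induction $\Phi(u')$ and $u'$ are parallel, so they are equal by Lemma~\ref{parallel}.

\emph{Uniqueness.} Let $r'$ be a second retraction. Again it is enough to show $r'(f)=r(f)$ for $f\colon\re T\to\DD^k$, by induction on $k$. The two $k$-morphisms are parallel by induction. Suppose they differ. By Lemma~\ref{parallel}, after precomposing $f$ with a standard morphism we may assume $T=c_{k+1}$.

Let $x$ be a cell of $\DD^{k+1}$ with $B_f(x,-)\neq\emptyset$. Then $|x|\leq k$ by (B1). If $|x|=k$, then $x$ occurs in the chain of the $k$-morphism $r(f)$, by Lemma~\ref{positive}. At most one of the two $k$-cells of $c_{k+1}$ occurs in a given $k$-morphism. So by (B5), $f$ factors through a standard closed morphism $\DD^{k+1}\to\DD^k$. We may thus assume $T=c_k$, where parallel $k$-morphisms are equal. This is a contradiction.
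\end{proof}

\section{Exotic morphisms}

Throughout this section $n\geq3$. We construct the two non-standard morphisms used in Theorems~\ref{A} and~\ref{C}.

\subsection{Twists}
Let $f\colon M\to N$ be a morphism of $\cM$. By Observation~\ref{gauss}, the vari-framings on its underlying morphism form the loop space $\Omega\Map(B_f,V)$, based at $\std$.

\begin{definition}
The space $\Tw(f)$ of \emph{twists} of $f$ is the fiber of the map from $\Omega\Map(B_f,V)$ that restricts the second variable to the $(n-1)$-skeleton of $N$. For $x\in M$, the space $\Tw^x(f)$ is defined in the same way from $\Map(B_f(x,-),V(x,-))$.
\end{definition}

Restriction is a loop map $\Tw(f)\to\Tw^x(f)$. By (B1) and (B2), precomposition and postcomposition with morphisms of $\cM$ induce loop maps on $\Tw$. Postcomposition also acts on $\Tw^x$, compatibly with restriction.

For $k=1,2$, let $d_k\colon\DD^k\to\DD^n$ realize the degeneracy. Write $\alpha\colon s\Rightarrow t$ for the top cell of $c_2$.

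\begin{lemma}\label{twists}
There is an isomorphism $\pi_0\Tw(d_1)\cong\pi_n(S^{n-1})$. The kernel $I$ of $\pi_0\Tw(d_2)\to\pi_0\Tw^\alpha(d_2)$ is also isomorphic to $\pi_n(S^{n-1})$.
\end{lemma}

\begin{proof}
Let $e$ be the top cell of $\DD^n$. Let $Q(x)$ be the cofiber of
\[
\operatorname*{colim}_{y<e}B_{d_k}(x,y)\longrightarrow B_{d_k}(x,e)~.
\]
Extending a map of bimodules over $e$ amounts to extending it along this map. So $\Tw(d_k)$ is the loop space of the space of pointed maps from $Q$ to $x\mapsto V_{|x|}(\RR^n)$, as presheaves on $\exit(\DD^k)$.

By (B3), $B_{d_k}(x,y)$ is a point if $x\leq\pi y$ and is empty otherwise, where $\pi$ is the projection. If $|x|<k$, the poset of such $y<e$ has least element $x$, so $Q(x)\simeq\ast$. If $x$ is the top cell, this poset consists of the cells of dimensions $k,\dots,n-1$. Its classifying space is $S^{n-k-1}$, so $Q(x)\simeq S^{n-k}$. Since $V_0(\RR^n)$ is a point, we get
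\[
\Tw(d_1)\simeq\Omega^nS^{n-1}~,\qquad
\Tw(d_2)\simeq\Omega^{n-1}\operatorname{fib}\bigl(V_2(\RR^n)\to S^{n-1}\times S^{n-1}\bigr)~.
\]
Both components of the last map take the first vector of a frame. The restriction to $\Tw^\alpha(d_2)\simeq\Omega^{n-1}V_2(\RR^n)$ is induced by the inclusion of the fiber. Hence $I$ is the cokernel of $\pi_nV_2(\RR^n)\to\pi_n(S^{n-1})^2$, a map into the diagonal.

It remains to show that $\pi_nV_2(\RR^n)\to\pi_n(S^{n-1})$ is onto. Equivalently, the boundary map $\pi_n(S^{n-1})\to\pi_{n-1}(S^{n-2})$ of the unit tangent bundle must vanish. For $n=3$ its target is zero. For $n\geq4$ its source is generated by the suspension of a generator $\eta'\in\pi_{n-1}(S^{n-2})$. The image of this generator is $\eta'$ followed by a self-map of $S^{n-2}$ of degree $\chi(S^{n-1})$. For even $n$ the degree is $0$. For odd $n\geq5$ the degree is $2$, and $\eta'$ is a suspension of order two. In both cases the composite is zero.
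\end{proof}

\begin{definition}\label{Z}
Let $Y$ be a Segal presheaf on $\Th$, and let $u$ be a $1$- or $2$-morphism of $Y$. Let $Z_Y(u)$ be the set of components of the space of $n$-morphisms with the same boundary as the iterated identity of $u$. That identity gives an element $1\in Z_Y(u)$.
\end{definition}

Composition along objects gives products $Z_Y(v)\times Z_Y(u)\to Z_Y(vu)$. For a $2$-morphism $\gamma\colon u\Rightarrow u'$, composition along $1$-morphisms gives whiskerings
\[
Z_Y(u)\xrightarrow{\ z\mapsto\gamma*z\ }Z_Y(\gamma)\xleftarrow{\ z'\mapsto z'*\gamma\ }Z_Y(u')~.
\]
These operations are unital and associative, satisfy the interchange law, and are natural in $Y$.

For $T\in\Th$, let $\wt T$ be the presheaf of standard morphisms equipped with arbitrary vari-framings:
\[
\wt T(S)=\Th(S,T)\times_{\cBun(\re T,\re S)}\wh T(S)~.
\]
It is Segal by (B5), and there are natural maps $T\to\wt T\to\wh T$. Let $u\colon c_k\to T$ with $k=1,2$. Parallel $n$-morphisms of $T$ are equal, so
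\[
Z_{\wt T}(u)=\pi_0\Tw(d_k\circ\re u)~.
\]

\subsection{The Hopf twist}
Let $\eta$ be a generator of the cyclic group $\pi_0\Tw(d_1)\cong\pi_n(S^{n-1})$. For a $1$-morphism $u\colon c_1\to T$, write $\eta_u$ for the image of $\eta$ in $Z_{\wt T}(u)$, and also for its image in $Z_{\wh T}(u)$. If $u$ is an identity then $\eta_u=1$, since $\wt c_0$ is terminal.

\begin{lemma}\label{additive}
For composable $1$-morphisms $u,v$ of $T$, we have $\eta_{vu}=\eta_v\,\eta_u$.
\end{lemma}

\begin{proof}
By naturality we may take $T=[2]$, with $u$ and $v$ its two edges. Put $f=d_1\circ\re{vu}$. The functor $V(x,-)$ is terminal when $x$ is a vertex, and the two edges are incomparable. So $\Tw(f)\simeq\Tw^u(f)\times\Tw^v(f)$.

Let $h\colon\DD^1\to\re{[2]}$ realize the degeneracy that collapses $v$, and let $x$ be the edge of $\DD^1$. By Lemma~\ref{positive}, $B_h(x,-)$ is a point at $u$ and is empty elsewhere. By (B2), precomposition with $h$ therefore identifies $\Tw^u(f)$ with $\Tw^x(fh)=\Tw(d_1)$. The same holds with $u$ and $v$ exchanged.

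So the two degeneracies $[2]\to[1]$ give a bijection $Z_{\wt{[2]}}(vu)\to\pi_0\Tw(d_1)^2$. By naturality, it sends both $\eta_{vu}$ and $\eta_v\eta_u$ to $(\eta,\eta)$.
\end{proof}

\begin{lemma}\label{central}
For a $2$-morphism $\gamma\colon u\Rightarrow u'$ of $T$, we have $\gamma*\eta_u=\eta_{u'}*\gamma$.
\end{lemma}

\begin{proof}
By naturality we may take $T=c_2$ and $\gamma=\alpha$. Both sides then lie in $\pi_0\Tw(d_2)$. We first show that they lie in the subgroup $I$ of Lemma~\ref{twists}.

Let $S\in\Th$ be obtained by gluing the $1$-dimensional target of $c_n$ to the source of $c_2$. Let $\mu\colon\re S\to\DD^n$ realize composition. Let $w\colon\DD^2\to\re S$ be the standard morphism that is $d_1\circ\re s$ on the copy of $c_n$ and the identity on the copy of $c_2$. The twist $\eta_s$ extends trivially to a twist $\xi$ of $w$. By the definition of whiskering, $\alpha*\eta_s=\mu\circ\xi$.

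Let $e$ be the only $n$-cell of $S$. The component of $w$ on the closure of $e$ factors through the closed morphism $\re s$, so $B_w(\alpha,e)=\emptyset$. Hence $\Tw^\alpha(w)$ is contractible. Restriction commutes with postcomposition by $\mu$, so $\alpha*\eta_s\in I$. The same argument gives $\eta_t*\alpha\in I$.

The degeneracy $c_2\to c_1$ induces a homomorphism $I\to\pi_0\Tw(d_1)$. It sends $\alpha$ to an identity, so it sends both elements to the generator $\eta$. By Lemma~\ref{twists} it is thus a surjection between isomorphic cyclic groups, and so is injective.
\end{proof}

A loop of underlying morphisms could, in principle, undo a twist. The next lemma excludes this.

\begin{lemma}\label{nontrivial}
Let $x$ be the top cell of $c_1$. Then $\eta_x\neq1$ in $Z_{\wh c_1}(x)$.
\end{lemma}

\begin{proof}
Let $\Sigma=\partial\DD^{n+1}$, with $n$-cells $e_+$ and $e_-$. Let $g\colon\DD^1\to\Sigma$ be the morphism that is $d_1$ on both closed hemispheres. Let $g^\eta$ be obtained by twisting $g$ by $\eta$ on $e_+$.

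Suppose $\eta_x=1$. Then $g\simeq g^\eta$ in $\cM$, by (B5). So there is a loop $(g_\tau)_{\tau\in[0,1]}$ in $\cBun(\DD^1,\Sigma)$, and a path of vari-framings on the $g_\tau$ from that of $g$ to that of $g^\eta$.

\emph{Passing to hypersurfaces.} Let $\rho\colon\Sigma\to N$ be the refinement that forgets all strata but the two vertices. Identify the open stratum of $N$ with $U=\RR^n\smallsetminus\{0\}$, so that the wall of $\rho g$ is the unit sphere, cooriented outward. Let $P$ be the poset of positive-dimensional cells of $\Sigma$. By (B3), its classifying space $|P|$ is equivalent to $U$. The first vector of the vari-framing of $\Sigma$, pushed forward along $\rho$, therefore defines a nowhere-zero vector field on $U$. We regard it as a map $v\colon U\to S^{n-1}$.

Represent the loop $\rho g_\tau$ by a constructible bundle over $S^1\times\Delta^1$. By Example~\ref{walls}, its walls form a smooth loop of closed hypersurfaces $F_\tau\subset U$, each isotopic to the unit sphere. By (B2) and (B3),
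\[
F_\tau\simeq\operatorname*{colim}_{y\in P}B_{g_\tau}(x,y)~.
\]
After pushing forward along $\rho$, the Gauss map becomes the unit normal $\nu_\tau$, and $\std$ becomes $v|_{F_\tau}$. The vari-framings thus give homotopies $K_\tau$ from $\nu_\tau$ to $v|_{F_\tau}$, continuous in $\tau$. On $F_0=F_1$ we have $K_1=K_0\cdot\ov\eta$, where
\[
\ov\eta\in\pi_1\bigl(\Map(F_0,S^{n-1}),v\bigr)
\]
is the image of $\eta$.

\emph{The class $\ov\eta$ is trivial.} By isotopy extension, $F_\tau$ bounds an open disk $W_\tau\subset\RR^n$ containing $0$. Choose maps $a_\tau\colon F_\tau\times[0,1]\to W_\tau$, continuously in $\tau\in[0,1]$, with
\[
a_\tau(p,0)=p-\delta\nu_\tau(p)~,\qquad a_\tau(p,1)=0
\]
for a small $\delta>0$. The direction of $p-a_\tau(p,\sigma)$ defines a homotopy $H_\tau$ from $\nu_\tau$ to the radial field $p/|p|$. As $W_0=W_1$ is contractible, $H_0$ and $H_1$ are homotopic relative to their ends.

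Now $H_\tau^{-1}\cdot K_\tau$ is a homotopy on $F_\tau$ from the radial field to $v$. The inclusion $F_\tau\to U$ is a homotopy equivalence. So we obtain a homotopy class of paths in $\Map(U,S^{n-1})$ from the radial field to $v$, and by continuity it is independent of $\tau$. Hence $K_0\simeq K_1$, and $\ov\eta$ is trivial. We also see that $v|_{F_0}$ has degree one.

\emph{The class $\ov\eta$ is nontrivial.} For $y\in P$ the space $B_g(x,y)$ is a point, so $F_0\simeq|P|$. The poset $P_-=P\smallsetminus\{e_+\}$ has greatest element $e_-$, so $|P_-|$ is contractible. Consider the restriction
\[
\Map(|P|,S^{n-1})\longrightarrow\Map(|P_-|,S^{n-1})\simeq S^{n-1}~.
\]
Its fiber through $v$ is the space of extensions over $e_+$. Since $\rho$ induces an isomorphism of tangent spaces at $e_+$, the loop space of this fiber is $\Tw(d_1)$. As $\pi_1(S^{n-1})=0$, the map
\[
\pi_0\Tw(d_1)\longrightarrow\pi_1\bigl(\Map(F_0,S^{n-1}),v\bigr)\cong\pi_1\bigl(\Map(S^{n-1},S^{n-1}),\id\bigr)
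\]
is onto. Its target is nonzero: $\pi_1\mathsf{SO}(n)=\ZZ/2$ injects into it, because $w_2$ is a fiber homotopy invariant. So the image $\ov\eta$ of the generator is nontrivial, a contradiction.
\end{proof}

\subsection{Circles}
Let $x$ be the top cell of $\DD^{n-1}$. For a morphism $f\colon\DD^{n-1}\to\re S$ of $\cP$, define $\beta_f\in\sC^n\re S$ by letting its coefficient at an $n$-cell $e$ be the first Betti number of $B_f(x,e)$.

\begin{lemma}\label{cocycle}
Let $f,f'\colon\DD^{n-1}\to\re S$ and $g\colon\re S\to\re{S'}$ be morphisms of $\cP$. If $r(f)=r(f')$, then
\[
\beta_{gf}-\beta_{gf'}=g_*(\beta_f-\beta_{f'})~.
\]
\end{lemma}

\begin{proof}
Let $y$ be an $(n-1)$-cell of $S$. By Lemma~\ref{positive}, $B_f(x,y)$ is a point if $r(f)$ sends $y$ to the top cell of $c_{n-1}$, and is empty otherwise.

Let $e$ be an $n$-cell of $S$. The link of $x$ in the total space is a finite graph. Each of the faces $s(e)$ and $t(e)$ has $e$ on exactly one side. So by (B4), $B_f(x,e)$ is the interior of a compact $1$-manifold with boundary $B_f(x,s(e))\sqcup B_f(x,t(e))$. It consists of a union of circles $O_f(e)$, together with one arc if this boundary is nonempty.

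Thus $B_f(x,-)$ is the disjoint union of two functors. The first, $A$, has only empty or contractible values and depends only on $r(f)$. The second has value $O_f(e)$ at each $n$-cell $e$ and is empty elsewhere. By (B2), for an $n$-cell $e'$ of $S'$,
\[
B_{gf}(x,e')\simeq(A\otimes B_g)(e')\sqcup\coprod_eO_f(e)\times B_g(e,e')~.
\]
Take first Betti numbers and apply Lemma~\ref{positive} to $g$. This shows that $\beta_{gf}-g_*\beta_f$ depends only on $g$ and $r(f)$.
\end{proof}

\begin{lemma}\label{torus}
There are morphisms $b,b'\colon\DD^{n-1}\to\DD^n$ of $\cP$ whose composites with $\DD^n\to\partial\DD^n$ are equivalent, and which have $\beta_b=2$ and $\beta_{b'}=0$.
\end{lemma}

\begin{proof}
Framed suspension preserves the boundary condition, and does not change the link of the top cell of the source. So we may take $n=3$. Let $a_0,a_1$ be the vertices of $\DD^2$, and let $b'$ be the standard morphism $\DD^2\to\{a_0\}\to\DD^3$.

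Decompose an annulus $R$ into two disjoint bigons, each joining an outer vertex to an inner vertex, and two complementary squares. Define a constructible bundle $R\to\DD^2$ as follows. Map each bigon isomorphically, sending its outer vertex to $a_0$. Choose these isomorphisms so that one square meets both copies of $s$ and the other meets both copies of $t$. Project the squares onto the closures of $s$ and $t$, respectively. The outer circle of $R$ then goes to $a_0$, and the inner circle to $a_1$.

Embed $S^1\times R$ in the open cell $e$ of $\DD^3$ as a tubular neighborhood of a standard torus $T^2$. This gives a refinement $L\to\DD^3$. Extend $S^1\times R\to\DD^2$ by $a_0$ outside and by $a_1$ inside, obtaining a proper constructible bundle $L\to\DD^2$. Let $b$ be the composite $\DD^2\to L\to\DD^3$ in $\cBun$.

By (B2) and (B3), $B_b(\alpha,e)$ is equivalent to two parallel circles in $T^2$. The spaces $B_b(s,e)$ and $B_b(t,e)$ are the two annuli that these circles bound. So $\beta_b=2$. If $y$ is a boundary cell, then $B_b(z,y)=\emptyset$ for every cell $z\neq a_0$.

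It remains to give $b$ a vari-framing. By Observation~\ref{gauss}, we need a null-homotopy of its Gauss map. This map consists of the normal field $\nu\colon T^2\to S^2$, together with its lift to $V_2(\RR^3)$ along the two circles by their normals within $T^2$.

The map $\nu$ has degree $\chi(T^2)/2=0$, so we may choose a null-homotopy of it. This trivializes the tangent bundle of $T^2$. The trivialization differs from the translation-invariant one by a class $w\in H^1(T^2;\ZZ)$. The obstruction to lifting the null-homotopy along a linear circle $\gamma$ is $\pm w(\gamma)$. Neither $\nu$ nor $w$ depends on how the neighborhood is written as $S^1\times R$. We can therefore choose the factor $S^1$ to represent a primitive class in the kernel of $w$, and both obstructions vanish.

Finally, by (B5) the composite of $b$ with $\DD^3\to\partial\DD^3$ factors through $\{a_0\}=\DD^0$. This object is initial, so the composite agrees with that of $b'$.
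\end{proof}

\section{Factorization homology}

We now prove the three theorems. Let $L$ be the left adjoint to the inclusion of $\Cat$ in presheaves on $\Th$.

\subsection{Reconstruction}

\begin{prop}\label{leftinverse}
For every $n$, the functor $F\mapsto L\,r_*(F|_{\cP})$ is a left inverse to $\int$. In particular, $\int$ is conservative and induces split injections on mapping spaces.
\end{prop}

\begin{proof}
The inclusions $\cP\subset\cD\subset\cM$ are full, so $(\int\cC)|_{\cP}\simeq j_*\cC$. By Theorem~\ref{retraction}, $r_*j_*\cC\simeq(rj)_*\cC=\cC$.
\end{proof}

\subsection{Failure of fullness}
Let $n\geq3$. We first build the target of the exotic transformation.

\begin{construction}
Let $\cC$ be an $(\infty,n)$-category. A \emph{decoration} of a functor $\psi\colon T\to\cC$ is a choice of $z_u\in Z_\cC(\psi u)$ for each $1$-morphism $u$ of $T$, such that:
\begin{enumerate}
\item[(a)] $z_u=1$ if $u$ is an identity;
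\item[(b)] $z_{vu}=z_vz_u$ for composable $u$ and $v$;
\item[(c)] $\psi\gamma*z_u=z_{u'}*\psi\gamma$ for each $2$-morphism $\gamma\colon u\Rightarrow u'$ of $T$.
\end{enumerate}
Decorations pull back along morphisms of $\Th$. Decorated functors therefore form a presheaf $\cC^Z$, with a map $\cC^Z\to\cC$ whose fibers are sets.
\end{construction}

\begin{lemma}
The presheaf $\cC^Z$ is Segal.
\end{lemma}

\begin{proof}
The $1$-morphisms of $T$ form the free category on its $1$-cells. So (a) and (b) say that $z$ is freely determined by its values on $1$-cells. Condition (c) holds for identities, and is stable under both compositions of $2$-morphisms, by associativity and interchange. It therefore need only be imposed on $2$-cells. Thus a decoration of $\psi$ is a compatible family of decorations of its restrictions to the cells of $T$. Since $\cC$ is Segal, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
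The left inverse is Proposition~\ref{leftinverse}, and the case $n<3$ is the main theorem of \cite{AFR}. Let $n\geq3$, and put
\[
\cC=L\wh c_1~,\qquad\cC'=L(\cC^Z)~.
\]
For $\phi\colon\wh T\to\cC$, the elements $\phi(\eta_u)$ form a decoration of $\varepsilon\phi$, by Lemmas~\ref{additive} and~\ref{central}. This decoration is natural in $T$. Since the fibers of $\cC^Z\to\cC$ are sets, no further coherence is needed, and we obtain a map of presheaves
\[
\Lambda\colon j^*j_*\cC\longrightarrow\cC^Z\longrightarrow\cC'~.
\]
By Observation~\ref{adjoint}, it suffices to show that $\Lambda$ does not factor through $\varepsilon$.

Let $\phi\colon\wh c_1\to\cC$ be the unit. Let $\phi'$ be the composite
\[
\wh c_1\xrightarrow{\ r\ }c_1\longrightarrow\wh c_1\xrightarrow{\ \phi\ }\cC~.
\]
Both are points of $j^*j_*\cC(c_1)$ lying over the same $1$-morphism $u$ of $\cC$. Let $x$ be the top cell of $c_1$, and put $z=\phi(\eta_x)$. Then $z\neq1$, by Lemmas~\ref{nontrivial} and~\ref{completion}. On the other hand $\phi'(\eta_x)=1$, since $Z_{c_1}(x)$ is a point. So the images of $\phi$ and $\phi'$ in $\cC^Z$ are $(u,z)$ and $(u,1)$.

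Suppose $\Lambda$ factors through $\varepsilon$. The map $\varepsilon$ is an equivalence on $c_0$, because $\wh c_0$ is terminal. So $\phi$ and $\phi'$ have the same endpoints, and their images under $\Lambda$ are joined by a path that fixes the endpoints. Such a path gives an invertible $2$-morphism of $\cC'$.

By Lemma~\ref{completion}, this lifts to a $2$-morphism $(u,z)\Rightarrow(u,1)$ of $\cC^Z$. The underlying $2$-morphism $\gamma$ of $\cC$ is invertible, since $\cC^Z\to\cC$ factors through $\cC'$. Condition (c) gives $\gamma*z=1*\gamma=\gamma*1$. Whiskering by an invertible $2$-morphism is injective, so $z=1$. This is a contradiction.
\end{proof}

\begin{remark}
The points $\phi$ and $\phi'$ lie in different components of a fiber of $\int_{\DD^1}\cC\to\cC(c_1)$. So for $n\geq3$ the identification of $\int_{\DD^i}\cC$ with the space of $i$-morphisms, stated in \cite[\S4.3]{AFR}, fails already for $i=1$. Theorem~\ref{B} restores it.
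\end{remark}

\subsection{The universal quotient}

\begin{definition}
Form the pushouts of $\infty$-categories along $r$:
\[
\ov\cD=\cD\amalg_{\cP}\Th^{\op}~,\qquad\ov\cM=\cM\amalg_{\cP}\Th^{\op}\simeq\cM\amalg_{\cD}\ov\cD~.
\]
Let $q\colon\cM\to\ov\cM$ be the canonical functor. Define $\ov\int$ as right Kan extension along $\Th^{\op}\to\ov\cD$, followed by left Kan extension along $\ov\cD\to\ov\cM$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $rj=\id$, the canonical functor $\Th^{\op}\to\ov\cM$ is $qj$. By Lemma~\ref{pushout}(1), both functors in $\Th^{\op}\to\ov\cD\to\ov\cM$ are fully faithful.

Let $q'\colon\cM\to\cE$ be any functor with $q'j$ fully faithful. Its restriction to $\cP$ lands in the essential image of $q'j$, and so has the form $q'j\circ r'$ for a retraction $r'$ of $j$. By Theorem~\ref{retraction}, $r'=r$. Hence $q'$ factors through $q$. Any factorization is given by a functor $\Th^{\op}\to\cE$ with values in that same essential image, and so by an endofunctor $\Phi$ of $\Th^{\op}$ with $\Phi r=r$. This forces $\Phi=\id$. Functors into $\Th^{\op}$ form a set, so the space of factorizations is contractible. Thus $q$ is initial.

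(1) The functor $q$ is essentially surjective because $r$ is. For $n<3$, $j$ is an equivalence by \cite[\S3.8]{AFR}, and hence so are $r$ and $q$. Let $M$ have no $0$-dimensional strata. Then $\sC^0(M)=0$, while $1\neq0$ in $\sC^0\re T$. By Construction~\ref{cochains}, there is no morphism from $M$ to a pasting diagram. Lemma~\ref{pushout}(3) now gives $\cM(M,N)\simeq\ov\cM(qM,qN)$ for all $N$.

(2) Kan extension along a fully faithful functor is fully faithful, and restricts back to the original functor. This proves the displayed assertions. By Lemma~\ref{pushout}(2), $q^*\ov\int\cC$ is obtained from $r^*\cC$ by right Kan extension to $\cD$ and then left Kan extension to $\cM$. The functor $\int\cC$ is obtained in the same way from $j_*\cC$. The comparison is induced by the map $r^*\cC\to j_*\cC$ adjoint to $j^*r^*\cC=\cC$. It is an equivalence when $j$ is.
\end{proof}

\subsection{Necessity of the quotient}

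\begin{proof}[Proof of Theorem~\ref{C}]
Regard $F$ as a functor from $\cP$ to space-valued functors on $\Cat$. Its value on $\re T$ is corepresented by $T$. By the Yoneda lemma, $F$ is restriction along a retraction of $j$, so $F\simeq r^*$ by Theorem~\ref{retraction}. We construct a transformation $r^*c_{n-1}\to r^*\cC'$ that is not induced by a functor.

\emph{The transformation.} For $S\in\Th$, let $E\re S$ be the set of pairs $(u,m)$ with $u\colon S\to c_{n-1}$ and $m\in\sC^n\re S$. For $g\colon\re S\to\re{S'}$, put
\[
g\cdot(u,m)=\bigl(u\circ r(g),\ g_*(m-\beta_{\re u})+\beta_{g\re u}\bigr)~.
\]
This is functorial, by Lemma~\ref{cocycle} applied to $g\re u$ and $\re{u\circ r(g)}$. So $E\to r^*c_{n-1}$ is a torsor for the abelian group valued functor $\sC^n$, which factors through $r$. Let $Y(S)$ be the classifying space of $\sC^n\re S$. This is a product of copies of $\mathsf B\ZZ$ indexed by the $n$-cells of $S$, so $Y$ is a Segal presheaf. The torsor is classified by a map $\theta\colon r^*c_{n-1}\to r^*Y$. Put $\cC'=LY$, and let $\theta'$ be the composite of $\theta$ with $r^*Y\to r^*\cC'$.

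\emph{An invariant that detects it.} Take $b$ and $b'$ from Lemma~\ref{torus}, and fix an equivalence between their boundaries. The $n$-morphisms $r(b)$ and $r(b')$ of $c_{n-1}$ are parallel, and hence equal. So for any presheaf $Y_1$ and any $\xi\in r^*Y_1(\DD^{n-1})$, there is a canonical path from $b\xi$ to $b'\xi$ in a fiber of $Y_1(c_n)\to Y_1(\partial c_n)$. This path is natural in $Y_1$.

Now let $\vartheta\colon r^*c_{n-1}\to r^*Y_1$ be a transformation, and let $\xi$ be the identity of $c_{n-1}$. There are two paths from $b\vartheta(\xi)$ to $b'\vartheta(\xi)$. One is the canonical path for $\vartheta(\xi)$. The other is the image under $\vartheta$ of the canonical path for $\xi$. Together they form a loop $\omega(\vartheta)$ in a fiber of $Y_1(c_n)\to Y_1(\partial c_n)$. Its class depends only on the homotopy class of $\vartheta$, and it is natural in $Y_1$. It is trivial when $\vartheta$ is induced by a map $c_{n-1}\to Y_1$.

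For $Y_1=Y$ the fiber is $\mathsf B\ZZ$. The loop $\omega(\theta)$ is the difference between the actions of $b$ and $b'$ on the torsor, so
\[
\omega(\theta)=\pm(\beta_b-\beta_{b'})=\pm2~.
\]
By Lemma~\ref{completion}, $Y\to\cC'$ is an equivalence on this fiber. Hence $\omega(\theta')\neq0$, and $\theta'$ is not induced by a functor.

The last sentence of the theorem follows because Kan extensions along full inclusions are fully faithful.
\end{proof}

\section{Appendix: completions and pushouts}

\subsection{Completions}

\begin{lemma}\label{completion}
Let $Y$ be a Segal presheaf on $\Th$, and fix a map $\partial c_k\to Y$ with $k\leq n$. The map induced by $Y\to LY$ on spaces of $k$-morphisms with this boundary is surjective on components. For $k=n$ it is an equivalence.
\end{lemma}

\begin{proof}
By the main theorem of \cite{flagged}, $Y$ is the nerve of a flag $\cC_0\to\dots\to\cC_n=LY$. Here $\cC_k$ is an $(\infty,k)$-category, and $\cC_k\to\cC_n$ is surjective on components of $k$-morphisms with specified boundary. A $T$-point of the nerve is a compatible family of functors $T_{\leq i}\to\cC_i$ from the maximal $i$-subcategories of $T$. So the $k$-morphisms of $Y$ with a given boundary are the $k$-morphisms of $\cC_k$ with the induced boundary. Both claims follow.
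\end{proof}

\subsection{Pushouts}

\begin{lemma}[\cite{MW,HRS}]\label{pushout}
Let $f\colon\cA\to\cB$ be fully faithful, let $g\colon\cA\to\cE$ be any functor, and let $\cQ=\cB\amalg_\cA\cE$.
\begin{enumerate}
\item The functor $\cE\to\cQ$ is fully faithful.
\item The left and right Kan extensions to $\cQ$ of $G\colon\cE\to\Spaces$ restrict to $\cB$ as $f_!g^*G$ and $f_*g^*G$.
\item If $b\in\cB$ has no morphism to an object of $\cA$, then $\cB(b,b')\to\cQ(b,b')$ is an equivalence for all $b'\in\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
A space-valued functor on $\cQ$ is a pair of functors on $\cB$ and $\cE$ with an identification of their restrictions to $\cA$. Since $f^*f_!\simeq\id$, the pair $(f_!g^*G,G)$ is such a functor. By adjunction, maps out of it are the same as maps out of $G$. So it is the left Kan extension of $G$, and the unit is an equivalence. Taking $G$ corepresentable gives (1). The dual argument gives the rest of (2). For (3), the pair $(\cB(b,-),\emptyset)$ is a functor on $\cQ$, and it corepresents evaluation at $b$.
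\end{proof}

\end{document}
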